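\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Sylow and Hall subloops of automorphic loops]
{Sylow and Hall subloops of \\ finite automorphic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

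\begin{document}

\begin{abstract}
Let $Q$ be a finite loop whose inner mappings are automorphisms, and let $p$ be a prime.
We prove that the maximal $p$-subloops of $Q$ are Sylow subloops,
that they are conjugate under inner mappings,
and that their number divides $|Q|$ and is congruent to $\pm1$ modulo $p$.
Both signs occur.
We also prove the theorems of Hall and Schur--Zassenhaus for $Q$.
This answers questions of Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y.
The nonsolvable case uses Yi's theorem that finite simple automorphic loops are groups.
\end{abstract}

\maketitle

\section{Introduction}

Bruck and Paige (\cite{BP1956}) began the study of loops in which,
as in groups, every inner mapping is an automorphism.
These are known today as automorphic loops (see Definition \ref{def_automorphic}).
They include groups and commutative Moufang loops,
and also many loops in which two elements need not generate a group.
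Most of the structure theory of finite automorphic loops is fairly recent.
We refer to \cite{JKV2011}, \cite{JKV2012}, \cite{GKN2014} for the commutative case,
to \cite{JKNV2011}, \cite{KKPV2016} for the general case,
and to \cite{Vojtechovsky2015} for a survey.

A guiding question has been how much of the arithmetic of finite groups survives.
Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y showed that automorphic loops of odd order
are solvable and satisfy the theorems of Lagrange and Cauchy.
They left open whether finite simple automorphic loops are groups,
whether those two theorems hold for all orders,
and whether Sylow subloops, and Hall subloops in the solvable case, exist
(\cite[\S 10]{KKPV2016}).
Yi (\cite{Yi2026}) has just proved that the finite simple ones are groups,
and deduced the theorems of Lagrange and Cauchy.

Those two theorems pass from the composition factors to the loop by a short induction.
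The theorems of Sylow and Hall do not, because they require extensions to split.
For commutative automorphic loops, the existence of Sylow and Hall subloops
was asked about in \cite{GKN2014} and proved by Greer (\cite{Greer2014}).
To our knowledge the noncommutative case has remained open, even for odd order.
For comparison, Bruck loops and Moufang loops of odd order have Sylow subloops
(\cite{Glauberman1964}, \cite{Glauberman1968}),
whereas general finite Moufang loops may not (\cite{GZ2009}).

Here we settle both questions.
Let $Q$ be a finite automorphic loop and $R$ a maximal solvable normal subloop.
We show that $Q/R$ is a group and that, for any set $\pi$ of primes,
the conjugacy classes of maximal $\pi$-subloops of $Q$ correspond bijectively
to those of $Q/R$, with Hall subloops corresponding to Hall subgroups
(Theorem \ref{thm_correspondence}).
It follows that Sylow $p$-subloops exist, are conjugate,
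and that every $p$-subloop lies in one of them (Corollary \ref{cor_sylow}).
Hall's theorem with its converse, and the Schur--Zassenhaus theorem,
follow as well (Corollaries \ref{cor_hall} and \ref{cor_sz}).
The one statement that has to be changed is Sylow's congruence.
The number of Sylow $p$-subloops divides $|Q|$ and is congruent to $\pm1$ modulo $p$
(Theorem \ref{thm_number}),
and the value $-1$ occurs for every odd $p$ (Example \ref{ex_drapal}).
For solvable $Q$, in particular for odd order, the proofs do not depend on \cite{Yi2026}.

Our method is modelled on Takahashi's work on Lie-Yamaguti algebras (\cite{Takahashi2024}),
which are the tangent algebras of homogeneous Lie loops (\cite{Kikkawa1975}).
To a tight module over such an algebra $T$
he attaches a larger module $M=M_{\mathrm n}\oplus M_{\mathrm s}$
over the enveloping Lie algebra $L(T)$.
To prove tightness, he observes that inside the envelope of a split extension of $T$,
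the algebra $T$ generates a \emph{central} extension of $L(T)$.
Levi's theorem splits it when $L(T)$ is semisimple,
and a regular symmetry of $T$ forces the kernel to vanish.
We carry this over to finite loops.
The multiplication group takes the place of $L(T)$,
the inversion map that of the symmetry,
and the Schur--Zassenhaus theorem for groups that of Levi's theorem.
No result about Lie-Yamaguti algebras is needed.

The idea of finding subloops through subgroups invariant under an involution
goes back to Glauberman (\cite{Glauberman1964}).
In our setting it yields only a transversal,
and the main work is to show that this transversal is closed under multiplication.
This is where the module $M$ is used.

Section 2 collects definitions and the results that we quote.
In section 3, we study the central extensions generated by subloops,
and apply them to minimal normal subloops.

In section 4, we analyze the module attached to an abelian minimal normal subloop
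of coprime index.
In section 5, we use it to construct and count complements.

The main results are deduced in section 6.

\section{Automorphic loops}

All loops and groups are finite, and maps are composed from right to left.
For the group theory that we use, see \cite{Isaacs2008}.

\subsection{Loops and multiplication groups}

\begin{definition}[\cite{Bruck1958}]
(1)
A \emph{loop} is a set $Q$ with a multiplication and an identity element $1$
such that the translations $L_x: y\mapsto xy$ and $R_x: y\mapsto yx$ are bijective.
The translations generate the \emph{multiplication group} $\Mlt(Q)$.
The stabilizer of $1$ in $\Mlt(Q)$ is the \emph{inner mapping group} $\Inn(Q)$.

(2)
A \emph{subloop} is a subset that contains $1$ and is closed under multiplication.
It is \emph{normal} if it is $\Inn(Q)$-invariant.
Two subloops are \emph{conjugate} if an inner mapping takes one onto the other.

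(3)
A loop $Q\neq1$ is \emph{simple} if its only normal subloops are $1$ and $Q$.
A loop is \emph{solvable} if it has a subnormal series whose factors are abelian groups.
\end{definition}

We use the following standard facts freely (\cite{Albert1943}, \cite{Bruck1958}).
Normal subloops are the kernels of homomorphisms,
and their cosets form the block systems of $\Mlt(Q)$.
In particular, the orbit of $1$ under a normal subgroup of $\Mlt(Q)$ is a normal subloop.
Every inner mapping of a subloop or a quotient of $Q$ is induced by an inner mapping of $Q$.
Solvability is inherited by subloops, quotients and extensions.

\begin{definition}
Let $\pi$ be a set of primes and $\pi'$ its complement,
and write $n_\pi$ for the $\pi$-part of a positive integer $n$.
A loop $F$ is a \emph{$\pi$-loop} if $|F|=|F|_\pi$.
A subloop of $Q$ of order $|Q|_\pi$ is a \emph{Hall $\pi$-subloop},
or a \emph{Sylow $p$-subloop} if $\pi=\{p\}$.

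A \emph{complement} of a normal subloop $A$ is a subloop
that meets each coset of $A$ in exactly one point.
\end{definition}

\begin{definition}[\cite{BP1956}]\label{def_automorphic}
A loop $Q$ is \emph{automorphic} if $\Inn(Q)\subseteq\Aut(Q)$.
\end{definition}

Subloops and quotients of automorphic loops are automorphic.
From now on, $Q$ is a finite automorphic loop, and
\[
G=\Mlt(Q), \qquad H=\Inn(Q).
\]
For $h\in H$ and $x\in Q$ we have
\begin{equation}\label{eq_equivariant}
hL_xh^{-1}=L_{h(x)}, \qquad hR_xh^{-1}=R_{h(x)}.
\end{equation}
Thus an element of $G$ that fixes both $1$ and $x$ commutes with $L_x$ and $R_x$.
For $U\subseteq H$, the set $\Fix(U)$ of common fixed points is a subloop,
and it is normal if $U$ is normalized by $H$.

\begin{theorem}\label{thm_known}
(1) (\cite[Theorems 2.4, 2.5]{BP1956})
Each $x\in Q$ generates a cyclic group $\langle x\rangle$,
and the left and right translations by powers of $x$ all commute with each other.

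(2) (\cite[Corollary 6.6]{JKNV2011})
The identity $(xy)^{-1}=y^{-1}x^{-1}$ holds in $Q$.

(3) (\cite[\S 7]{KKPV2016})
A minimal normal subloop of $Q$ is a direct product of isomorphic simple loops.

(4) (\cite{JKV2012})
If $Q\neq1$ is commutative of odd prime power order, then it is centrally nilpotent.
In particular, $\Fix(H)\neq1$.
\end{theorem}

\begin{theorem}[\cite{Yi2026}]\label{thm_yi}
Every finite simple automorphic loop is a group.
\end{theorem}

\begin{remark}
(1)
If $A$ is normal and $F$ is any subloop, then $|F|=|F\cap A|\,|FA/A|$.
Hence Theorem \ref{thm_yi} gives Lagrange's theorem by induction.
In particular, the elements of an automorphic $\pi$-loop are $\pi$-elements,
that is, their orders involve only primes in $\pi$.

(2)
We apply Theorem \ref{thm_yi} only to quotients of subloops of $Q$.
If $Q$ is solvable, the simple ones among these are cyclic of prime order,
and the theorem is not needed.
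\end{remark}

\subsection{The inversion}

\begin{notation}
Let $J: Q\to Q$ be the map $x\mapsto x^{-1}$, and let $\hat G=\langle G, J\rangle$.
Put
\[
J_x=L_xJL_x^{-1}, \qquad P_x=J_xJ.
\]
For a subloop $F$, define the following groups of permutations of $Q$:
\[
\Mlt_Q(F)=\langle L_x, R_x\mid x\in F\rangle, \qquad
\Dis_Q(F)=\langle P_x\mid x\in F\rangle.
\]
We write $N=\Dis(Q)$ for $\Dis_Q(Q)$.
\end{notation}

The maps $P_x$ are those of \cite[\S 3]{KKPV2016},
where the next lemma can be found in different notation.

\begin{lemma}\label{lem_J}
(1)
The map $J$ centralizes $H$, and $JL_xJ=R_{x^{-1}}$.
Hence $G$ is normal in $\hat G$.

(2)
For $g\in\hat G$ we have $gJ_xg^{-1}=J_{g(x)}$.

(3)
We have $P_x=L_xR_{x^{-1}}^{-1}$, and
\[
P_x(1)=x^2, \quad JP_xJ=P_x^{-1}, \quad P_{x^n}=P_x^n, \quad P_{xy}=L_xP_yL_x^{-1}P_x.
\]

(4)
The group $N$ is contained in $G$ and is normal in $\hat G$.
\end{lemma}
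\begin{proof}
(1)
Automorphisms commute with inversion.
The formula is a restatement of Theorem \ref{thm_known} (2).

(2)
If $g\in G$, then $gL_x\in L_{g(x)}H$, and the claim follows from (1).
Applying this case to $R_{x^{-1}}$ and the point $1$,
we get $JJ_xJ=R_{x^{-1}}JR_{x^{-1}}^{-1}=J_{x^{-1}}$.

(3)
The first three formulas are immediate from (1).
Since $L_x^n(1)=x^n$, we have $P_{x^n}=L_x^nJL_x^{-n}J=L_x^nR_{x^{-1}}^{-n}$,
which is $P_x^n$ by Theorem \ref{thm_known} (1).
The last formula follows from $L_xP_yL_x^{-1}=J_{xy}J_x$.

(4)
This follows from (3) and $gP_xg^{-1}=J_{g(x)}J_{g(1)}=P_{g(x)}P_{g(1)}^{-1}$.
\end{proof}

\section{Central extensions}

For a subloop $F$, the group $\Mlt_Q(F)$ may be larger than $\Mlt(F)$.
The following counterpart of \cite[Lemma 5.9]{Takahashi2024} describes the difference.

\begin{lemma}\label{lem_central}
Restriction to a subloop $F$ gives surjective homomorphisms
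\[
\Mlt_Q(F)\to\Mlt(F), \qquad \Dis_Q(F)\to\Dis(F),
\]
and their kernels are central.
\end{lemma}
\begin{proof}
Generators are mapped onto generators.
An element of either kernel fixes $1$ and every $x\in F$,
so it commutes with all $L_x$ and $R_x$, $x\in F$, by (\ref{eq_equivariant}).
\end{proof}

We will control such kernels with the next lemma.

\begin{lemma}\label{lem_split}
Let $X$ be a group generated by $\pi$-elements,
and $Z$ a central subgroup such that $X/Z$ is a $\pi$-group.
Then $X$ is a $\pi$-group.
\end{lemma}
\begin{proof}
The $\pi'$-part $Z'$ of $Z$ is a central Hall subgroup of $X$,
hence a direct factor by the Schur--Zassenhaus theorem.
The projection $X\to Z'$ kills the generators, so $Z'=1$.
\end{proof}

\begin{notation}\label{notation_M}
For a minimal normal subloop $A$ of $Q$,
let $M$ be the normal closure of $\Mlt_Q(A)$ in $G$.
We define maps $\lambda, \rho: A\to M$ and $\eps: M\to A$ by
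\[
\lambda(a)=L_a, \qquad \rho(a)=R_a, \qquad \eps(m)=m(1).
\]
\end{notation}

The orbits of $\Mlt_Q(A)$, and hence those of $M$, are the cosets of $A$.
The stabilizer of the set $A$ in $G$ is therefore $\Mlt_Q(A)H$.
It contains $M$, and it normalizes $\Mlt_Q(A)$ by (\ref{eq_equivariant}).
Thus $\Mlt_Q(A)$ and all its $G$-conjugates are normal subgroups of $M$.
Since $J$ normalizes $\Mlt_Q(A)$, the group $M$ is normal in $\hat G$.
Evaluation at $1$ gives
\begin{equation}\label{eq_parallel}
\eps(R_x^{-1}L_aR_x)=a=\eps(L_x^{-1}R_aL_x)
\qquad (x\in Q,\ a\in A).
\end{equation}

By Theorems \ref{thm_known} (3) and \ref{thm_yi},
$A$ is an elementary abelian group or a direct product of nonabelian simple groups.
We treat these cases in turn.

\begin{proposition}\label{prop_abelian}
Suppose that $A$ is an elementary abelian $r$-group.
Then so is $M$, and $\lambda$, $\rho$ and $\eps$ are group homomorphisms.
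\end{proposition}
\begin{proof}
By Lemma \ref{lem_central}, $\Mlt_Q(A)$ is a central extension of $\Mlt(A)\cong A$,
so it is nilpotent.
Hence $M$, a product of nilpotent normal subgroups, is nilpotent.
For a prime $\ell\neq r$, its Sylow $\ell$-subgroup is normal in $G$.
The orbits of this subgroup have a common length, which is a power of $\ell$ dividing $|A|$,
so the subgroup is trivial.
Thus $M$ is an $r$-group.

By minimality, $A$ is a simple $\F_rH$-module.
The normal $r$-subgroup $M\cap H$ of $H$ therefore acts trivially on it.
As $M=\Mlt_Q(A)(M\cap H)$, the group $M$ acts on $A$ by translations,
and $\eps$ is a homomorphism with kernel $M\cap H$.
The $G$-conjugates of this kernel intersect trivially,
so $M$ embeds in a direct power of $A$.

Let $a, b\in A$ and $m=L_aL_bL_{ab}^{-1}$.
By (\ref{eq_parallel}), $R_x^{-1}mR_x$ lies in the kernel of $\eps$ for every $x$.
This says that $m$ fixes every $x$, so $\lambda$ is a homomorphism.
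The proof for $\rho$ is symmetric.
\end{proof}

\begin{proposition}\label{prop_nonabelian}
Suppose that $A=S_1\times\dots\times S_k$ with nonabelian simple groups $S_i$.
Then $M\cong A\times A$,
and there is a homomorphism from $Q$ to a group which is injective on $A$.
\end{proposition}
\begin{proof}
The kernel of $\Mlt_Q(A)\to\Mlt(A)$ is normal in $M$, and abelian by Lemma \ref{lem_central}.
If it were nontrivial, then $O_\ell(M)\neq1$ for some prime $\ell$.
The orbit of $1$ under $O_\ell(M)$ would be a nontrivial normal subloop of $Q$
of prime power order inside $A$, contrary to minimality.
So $\Mlt_Q(A)\cong A\times A$ is the direct product
of the $2k$ simple groups $\lambda(S_i)$ and $\rho(S_i)$.
These are subnormal in $G$ and act semiregularly on $Q$.

Let $X$ be a $G$-conjugate of one of these $2k$ groups.
Distinct nonabelian simple subnormal subgroups commute.
So if $X$ is not one of the $2k$ groups, then it centralizes $\Mlt_Q(A)$.
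Since $X$ preserves $A$ and $Z(A)=1$, it then acts trivially on $A$,
contradicting semiregularity.
Hence $G$ permutes the $2k$ groups, and $M=\Mlt_Q(A)$.

By (\ref{eq_parallel}), the orbit of $1$ under $R_x^{-1}\lambda(S_i)R_x$ is $S_i$,
so this group is $\lambda(S_i)$ or $\rho(S_i)$.
In the second case (\ref{eq_parallel}) gives $R_x^{-1}L_aR_x=R_a$ for $a\in S_i$.
This is impossible, as $\lambda$ is an injective homomorphism on $S_i$
and $\rho$ an antihomomorphism.
So the first case holds, and $R_x^{-1}L_aR_x=L_a$.
Thus all right translations centralize $\lambda(A)$,
which is then normal in $G=\bigcup_xR_xH$.
Conjugating by $J$, we see that all left translations centralize $\rho(A)$.

The inner mapping $L_{xy}^{-1}L_xL_y$ centralizes $\rho(A)$,
so it fixes $A$ pointwise and centralizes $\lambda(A)$.
Therefore sending $x$ to conjugation by $L_x$
defines a homomorphism $Q\to\Aut(\lambda(A))$.
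It is injective on $A$ because $Z(A)=1$.
\end{proof}

\begin{corollary}\label{cor_radical}
If $R$ is a maximal solvable normal subloop of $Q$, then $Q/R$ is a group.
\end{corollary}
\begin{proof}
Proposition \ref{prop_nonabelian} applies to every minimal normal subloop of $Q/R$.
The product of the resulting homomorphisms maps $Q/R$ to a group,
and its kernel contains no minimal normal subloop.
\end{proof}

The next theorem says that the central kernels introduce no new primes.
It is our substitute for the tightness theorem \cite[Theorem 5.12]{Takahashi2024}.

\begin{theorem}\label{thm_tight}
(1)
If $A$ is a minimal normal subloop and $Q/A$ is a $\pi$-loop,
then $NM/M$ is a $\pi$-group.

(2)
If $F$ is a $\pi$-subloop of $Q$, then $\Dis_Q(F)$ is a $\pi$-group.
\end{theorem}
\begin{proof}
We prove both statements by induction on $|Q|$, the case $Q=1$ being trivial.

(1)
The action on $Q/A$ gives a surjection $NM/M\to\Dis(Q/A)$,
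whose target is a $\pi$-group by induction.
Suppose that $g\in N$ acts trivially on $Q/A$, and let $x\in Q$.
Then $g(x)=m(x)$ for some $m\in M$, and
\[
gJ_xg^{-1}=J_{g(x)}=mJ_xm^{-1}\equiv J_x \pmod M.
\]
So the kernel of the surjection is central.
If $n$ is the order of $xA$, then $P_x^n=P_{x^n}\in M$.
Thus $NM/M$ is generated by $\pi$-elements, and Lemma \ref{lem_split} applies.

\smallbreak
(2)
If $F=Q$, choose a minimal normal subloop $A$.
Then $M$ is a $\pi$-group by Propositions \ref{prop_abelian} and \ref{prop_nonabelian},
and we conclude by (1).
If $F\neq Q$, then $\Dis(F)$ is a $\pi$-group by induction.
The generators $P_x$ of $\Dis_Q(F)$ are $\pi$-elements by Lemma \ref{lem_J} (3),
and we conclude by Lemmas \ref{lem_central} and \ref{lem_split}.
\end{proof}

\section{Representations}

In this section, $A$ is a minimal normal subloop of $Q$
which is an elementary abelian $r$-group, and $r$ does not divide $|Q/A|$.

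Each coset $xA$ contains an $r'$-element, namely the $r'$-part of $x$ in $\langle x\rangle$.
Hence
\begin{equation}\label{eq_cosets}
G=\bigcup_y ML_yH,
\end{equation}
where $y$ runs over the $r'$-elements of $Q$.

\begin{notation}
We write $A$ and $M$ additively,
and regard $M$ as an $\F_r\hat G$-module by $g\cdot m=gmg^{-1}$.
The symbol $m(x)$ still denotes the image of $x\in Q$ under the permutation $m$.
Put
\[
V_x=\{m\in M\mid m(x)=x\}, \qquad V=V_1=M\cap H=\operatorname{Ker}\eps.
\]
\end{notation}

We record some immediate properties.
We have $g\cdot V_x=V_{g(x)}$.
Since $M$ is abelian, it acts trivially on itself,
and the fixed set of any $m\in M$ is a union of cosets of $A$.
The maps $\lambda$, $\rho$ and $\eps$ are $H$-linear,
and $\eps\lambda=\eps\rho=\mathrm{id}_A$, so
\[
M=\rho(A)\oplus V.
\]
The involution $J$ acts trivially on $V$ and satisfies
\begin{equation}\label{eq_J_on_M}
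J\cdot\lambda(a)=-\rho(a), \qquad \eps(J\cdot m)=-\eps(m).
\end{equation}
In particular, $C_M(J)=V$ when $r$ is odd.

\begin{remark}
The summands $\rho(A)$ and $V$ play the roles of $M_{\mathrm n}$ and $M_{\mathrm s}$
in \cite[Proposition 6.1]{Takahashi2024}.
The space $A$ is a module over $H$, while $M$ is a module over all of $\hat G$.
If $Q$ is a group, then $V$ consists of the conjugations by elements of $A$.
\end{remark}

We first describe how a single translation acts on $M$.
Let $y$ be an $r'$-element of $Q$.
The group $Y=\Mlt_Q(\langle y\rangle)$ is abelian and is normalized by $J$.
Put $Z=Y\cap H$, so that $Y/Z\cong\langle y\rangle$,
and let $Z'$ be the $r'$-part of $Z$.
Every $\F_rH$-module $X$ decomposes as
\[
X=X^0\oplus X^1, \qquad X^0=C_X(Z'), \quad X^1=[X, Z'],
\]
and $H$-linear maps respect these decompositions.
The spaces $M^0$ and $M^1$ are invariant under $Y$ and $J$.

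\begin{lemma}\label{lem_cyclic}
(1)
The group $Y$ acts trivially on $M^0$.

(2)
We have $M^1\cap V\cap V_y=0$ and $\dim V^1\leq\dim A^1$.
\end{lemma}
\begin{proof}
By (\ref{eq_equivariant}), $Y$ centralizes $V\cap V_y$.
This gives the first assertion of (2).
It also shows that the map $V^1\to A^1$, $v\mapsto\eps(L_y^{-1}\cdot v)$,
whose kernel is $V^1\cap V_y$, is injective.
So (2) holds.

For (1), we first show that $C_M(Z)=C_M(Y)$.
Let $n$ be the order of $y$, and let $t$ be the operator induced by $L_y$ on $C_M(Z)$.
On this space $Y$ acts through $\langle y\rangle$,
the translation $L_{y^j}$ acts as $t^j$, and $JtJ=t^{-1}$.
There is a $J$-invariant decomposition
\[
C_M(Z)=C_M(Y)\oplus E, \qquad E=[C_M(Z), Y].
\]
Let $m\in C_M(Z)$ and $a=\eps(m)$.
Then $\rho(a)\in C_M(Z)$, and the average
\[
m_0=\frac1n\sum_{j=0}^{n-1}t^{-j}\rho(a)
\]
lies in $C_M(Y)$.
By (\ref{eq_parallel}) we have $\eps(m_0)=a$, so $m-m_0\in V$.
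Hence $J$ acts trivially on $C_M(Z)/C_M(Y)\cong E$.
It follows that $t^2=1$ on $E$, and as $t-1$ is invertible there, $t=-1$ on $E$.
If $r=2$, this forces $E=0$.
If $r$ is odd, then $E\subseteq C_M(J)=V$ and $E=tE\subseteq V_y$,
so $Y$ centralizes $E$ and again $E=0$.

Write $Y=Y_r\times Y'$, where $Y_r$ is the Sylow $r$-subgroup.
Then $Z=Y_r\times Z'$.
If $[M^0, Y']$ were nonzero, it would contain a nonzero vector fixed by $Y_r$.
That vector would lie in $C_M(Z)=C_M(Y)$, which is impossible by coprimality.
So $Y'$ acts trivially on $M^0$,
and every element of $Y$ acts on $M^0$ as some element of $Z\subseteq H$ does.
In particular, $Y$ preserves both summands of $M^0=\rho(A^0)\oplus V^0$.

Now $V^0=L_y\cdot V^0\subseteq V\cap V_y$ is centralized by $Y$.
For $a\in A^0$, the vector $L_{y^j}^{-1}\cdot\rho(a)$ lies in $\rho(A)$,
so it equals $\rho(a)$ by (\ref{eq_parallel}).
Thus each $L_{y^j}$ acts trivially on $M^0$,
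and so does $R_{y^j}=JL_{y^{-j}}J$.
\end{proof}

It turns out that the module $M$ is of one of two kinds.

\begin{proposition}\label{prop_two_kinds}
Assume that $V\neq0$.

(1)
If $\lambda\neq\rho$, then $M=\lambda(A)\oplus\rho(A)$,
and $\lambda-\rho$ is an isomorphism of $H$-modules from $A$ to $V$.

(2)
If $\lambda=\rho$, then $r$ is odd, and $\rho(A)$ is the $(-1)$-eigenspace of $J$.
For an $r'$-element $y$, let $f_y$ be the operator $L_y^{-1}-1$ on $M$.
Then, as operators on $M$,
\[
Jf_yJ=-f_y, \qquad L_y=R_y=\tfrac12(1+P_y), \qquad
\operatorname{Ker}f_y^2=\operatorname{Ker}f_y.
\]
\end{proposition}
\begin{proof}
(1)
The map $\tau=\lambda-\rho: A\to V$ is $H$-linear and nonzero, hence injective.
Let $M'=\lambda(A)+\rho(A)$.
This sum is direct, and it equals $\rho(A)\oplus\tau(A)$.
Fix an $r'$-element $y$.
Lemma \ref{lem_cyclic} (2) gives $V^1=\tau(A^1)$, and then Lemma \ref{lem_cyclic} (1) gives
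\[
[M, L_y]\subseteq M^1=\rho(A^1)\oplus V^1\subseteq M'.
\]
So $M'$ is invariant under $L_y$ as well as $H$.
By (\ref{eq_cosets}) it is normal in $G$.
Since $M'=\Mlt_Q(A)$, we get $M=M'$ and $V=\tau(A)$.

\smallbreak
(2)
By (\ref{eq_J_on_M}), $J$ acts as $-1$ on $\rho(A)$.
Suppose that $r=2$.
Then $J$ acts trivially on $M$, and so do all $J_x$ and $P_x$.
Every element $y$ of odd order is of the form $x^2=P_x(1)$, so $V_y=V$.
Hence $V$ fixes all of $Q$, contrary to $V\neq0$.
This proves the first two assertions.

Let $u$ and $\bar u=JuJ$ be the operators induced by $L_y^{-1}$ and $R_{y^{-1}}^{-1}$.
The operator $u+\bar u$ commutes with $J$, so it preserves $\rho(A)=\lambda(A)$.
By (\ref{eq_parallel}) it equals $2$ on $\rho(A)$.
It commutes with $L_y$, so it also equals $2$ on $L_y\cdot\rho(A)$.

The dihedral group $\langle J, J_y\rangle$ has order prime to $r$.
Its fixed space in $M$ is $V\cap V_y$,
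so it has no nonzero fixed vector in $M^1$ by Lemma \ref{lem_cyclic} (2).
Therefore
\[
M^1\subseteq[M, J]+[M, J_y]=\rho(A)+L_y\cdot\rho(A).
\]
Together with Lemma \ref{lem_cyclic} (1), this shows that $u+\bar u=2$ on all of $M$.
This is the identity $Jf_yJ=-f_y$.

Since $P_y=u^{-1}\bar u$, we obtain $1+P_y=2u^{-1}=2L_y$.
Applying this to $y^{-1}$ and conjugating by $J$ gives $1+P_y=2R_y$.
Finally, $P_y-1=-2u^{-1}f_y$, and $P_y$ is semisimple because its order is prime to $r$.
Hence $\operatorname{Ker}f_y^2=\operatorname{Ker}f_y$.
\end{proof}

The following properties are common to both kinds.

\begin{theorem}\label{thm_module}
Assume that $V\neq0$.

(1)
We have $C_M(J_x)=V_x$ for all $x\in Q$.
If $m\in M$ and $J\cdot m=-m$, then $m=m'-J\cdot m'$ for some $m'\in M$.

(2)
We have $C_M(N)=0$.

(3)
Every nonzero $H$-submodule $C$ of $V$ satisfies $\Fix(C)=\Fix(V)$.
\end{theorem}
\begin{proof}
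(1)
By conjugation we may take $x=1$.
Both claims are clear if $r$ is odd.
If $r=2$, then Proposition \ref{prop_two_kinds} (1) applies,
and they follow because $J$ interchanges the summands $\lambda(A)$ and $\rho(A)$.

\smallbreak
(2)
The subgroup $C_M(N)$ is normal in $\hat G$.
If it is nonzero, it does not lie in the point stabilizer $H$,
so $\eps(C_M(N))=A$ and $M=C_M(N)+V$.
Then $J$, and with it every $J_x$, acts trivially on $M/C_M(N)$.
Thus $[[M, N], N]=0$.
By Theorem \ref{thm_tight} (1), $N$ acts on $M$ through an $r'$-group, so $[M, N]=0$.
Hence all $J_x$ act in the same way on $M$, and all $V_x$ are equal by (1).
This gives $V=0$, a contradiction.

\smallbreak
(3)
If $\lambda\neq\rho$, then $V\cong A$ is simple and there is nothing to prove.
Let $\lambda=\rho$.
For $r'$-elements $x$ and $y$, use (\ref{eq_cosets}) to write $L_yL_x\in ML_zh^{-1}$,
with $z$ an $r'$-element and $h\in H$.
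On $M$ this gives
\[
(1+f_x)(1+f_y)=h(1+f_z).
\]
Comparing the parts that commute with $J$, we get $1+f_xf_y=h$.
In particular,
\begin{equation}\label{eq_ff}
f_xf_yC\subseteq C.
\end{equation}

The space $\sum_yf_yC$, where $y$ runs over the $r'$-elements, lies in $\rho(A)$.
It is $H$-invariant, since $hf_yh^{-1}=f_{h(y)}$.
It is nonzero, for otherwise $C=L_y\cdot C\subseteq V_y$ for all these $y$,
and $C$ would fix $Q$ pointwise.
So $\sum_yf_yC=\rho(A)$.

Now let $x\in\Fix(C)$ be an $r'$-element.
Then $f_xC=0$ by (\ref{eq_equivariant}).
From (\ref{eq_ff}) we get $f_x^2f_yC=0$, and hence $f_xf_yC=0$, for every $y$.
Thus $f_x$ vanishes on $\rho(A)$.
As $f_xV\subseteq\rho(A)$, we have $f_x^2=0$ and so $f_x=0$.
Therefore $V=L_x\cdot V=V_x$, that is, $x\in\Fix(V)$.
Both fixed sets are unions of cosets of $A$, so they are equal.
\end{proof}

\section{Complements}

We now show that $A$ has a complement.
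Lemma \ref{lem_V_zero} and Propositions \ref{prop_transversal} and \ref{prop_count}
keep the assumptions and notation of the previous section.

\begin{lemma}\label{lem_V_zero}
If $V=0$, then $A$ has a complement that contains all $r'$-elements of $Q$.
\end{lemma}
\begin{proof}
Here $\eps$ is bijective, so (\ref{eq_parallel}) shows that $M$ is central in $G$.
By Theorem \ref{thm_tight} (1), $NM=M\times W$ for an $r'$-group $W$,
which is characteristic in $NM$ and so normal in $G$.
If $x$ is an $r'$-element, then $P_x\in W$.

For odd $r$, let $B=\{x\in Q\mid P_x\in W\}$.
This is a subloop by the last formula of Lemma \ref{lem_J} (3).
It meets $A$ trivially, because $P_a=2\lambda(a)$ for $a\in A$.
For $r=2$, let $B$ be the orbit of $1$ under $W$.
This is a normal subloop of odd order, so it meets $A$ trivially,
and it contains $x^2=P_x(1)$ for every $x$ of odd order.

In both cases $B$ contains all $r'$-elements, so it meets every coset of $A$.
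\end{proof}

\begin{proposition}\label{prop_transversal}
Assume that $V\neq0$.
Then there is a subgroup $K$ with $\hat G=M\rtimes K$ and $J\in K$,
such that the set
\[
B=\{x\in Q\mid J_x\in K\}
\]
has the following properties.

(1)
It contains $1$, is $K$-invariant, and meets each coset of $A$ in exactly one point.

(2)
For every $r'$-subloop $F$, there is $v\in V$ with $v(F)\subseteq B$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm_tight} (1), $M$ is an abelian normal Hall subgroup of $NM$.
Its complements in $NM$ are conjugate under $M$,
and $M$ permutes them regularly by Theorem \ref{thm_module} (2).
Let $W_0$ be one of them, and write $JW_0J=mW_0m^{-1}$ with $m\in M$.
From $J^2=1$ we get $J\cdot m=-m$.
So $m=m'-J\cdot m'$ by Theorem \ref{thm_module} (1),
and $J$ normalizes $W=m'W_0m'^{-1}$.
Let $K$ be the normalizer of $W$ in $\hat G$.
The regularity of the action of $M$ gives $\hat G=M\rtimes K$.

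\smallbreak
(1)
Clearly $1\in B$, and $B$ is $K$-invariant by Lemma \ref{lem_J} (2).
As $K$ is transitive on the cosets of $A$, the set $B$ meets each of them.
Suppose that $x$ and $m(x)$ both lie in $B$, where $m\in M$.
Then $J_{m(x)}J_x=mJ_xm^{-1}J_x$ lies in $M\cap K$, which is trivial.
Hence $m\in C_M(J_x)=V_x$ and $m(x)=x$.

\smallbreak
(2)
By Theorem \ref{thm_tight} (2), $X=\Dis_Q(F)$ is an $r'$-group.
Thus $X$ and $W\cap XM$ are complements of $M$ in $XM$, and $J$ normalizes both.
There is $v\in M$ with $vXv^{-1}=W\cap XM$, and it is unique modulo $C_M(X)$.
Since $M=C_M(X)\oplus[M, X]$, exactly one such $v$ lies in $[M, X]$.
The element $J\cdot v$ has the same two properties, so $v\in C_M(J)=V$.
For $x\in F$ we now have
\[
J_{v(x)}=vP_xJv^{-1}=(vP_xv^{-1})J\in K. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm_complement}
Let $A$ be a normal subloop of $Q$, not necessarily minimal,
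which is an elementary abelian $r$-group of index prime to $r$.
Then $A$ has a complement $B$,
and every $r'$-subloop of $Q$ is conjugate to a subloop of $B$.

If $A$ is minimal normal and $V\neq0$,
then the set $B$ of Proposition \ref{prop_transversal} is such a complement.
\end{theorem}
\begin{proof}
We use induction on $|Q|$, and may assume that $A$ is nontrivial.

Suppose that $A$ properly contains a nontrivial normal subloop $A_1$ of $Q$.
Let $T/A_1$ be a complement of $A/A_1$ in $Q/A_1$,
and $B$ a complement of $A_1$ in $T$, both given by induction.
Then $B$ is a complement of $A$.
Any $r'$-subloop can be conjugated first into $T$ and then into $B$.

So let $A$ be minimal normal.
By Lemma \ref{lem_V_zero} we may assume that $V\neq0$.
Take $K$ and $B$ from Proposition \ref{prop_transversal}.
It remains to show that $B$ is closed under multiplication.

\smallbreak
(a)
\emph{If $T$ is a proper subloop containing $A$, then $B\cap T$ is a subloop.}
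By induction, $A$ has a complement $F$ in $T$.
Choose $v\in V$ with $v(F)\subseteq B$.
Since $v$ preserves each coset of $A$, we have $v(F)=B\cap T$.
This is a subloop because $v$ is an automorphism.

\smallbreak
(b)
For $x\in B$, write
\[
L_x=m_xk_x, \qquad R_x=m'_xk'_x \qquad (m_x, m'_x\in M,\ \ k_x, k'_x\in K).
\]
For $y\in B$, the point $k_x(y)$ is the unique point of $B$ in the coset of $xy$,
and $m_x$ takes it to $xy$.
Hence $xy\in B$ if and only if $m_x$ fixes $xy$.
Taking $y=1$ and $y=x^{-1}=J(x)$, we see that $m_x$ fixes $x$ and $1$.
So $m_x\in V$ is an automorphism fixing $x$,
and it fixes $xy$ if and only if it fixes $y$.
The same argument applies to $m'_y$.
Thus, for $x, y\in B$,
\begin{equation}\label{eq_defect}
xy\in B \iff m_x(y)=y \iff m'_y(x)=x.
\end{equation}

\smallbreak
(c)
Let $U\subseteq V$ be the span of the elements $m'_y$, $y\in B$.
We claim that $U$ is an $H$-submodule.
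Write $h\in H$ as $mk$ with $m\in M$ and $k\in K$.
Then $k(1)\in B\cap A$, so $k\in H$.
From $kR_yk^{-1}=R_{k(y)}$ we obtain $h\cdot m'_y=k\cdot m'_y=m'_{k(y)}$,
which proves the claim.

Suppose now that $B$ is not a subloop.
Then $U\neq0$ by (\ref{eq_defect}).
Put $Q_1=\Fix(V)$, a proper normal subloop containing $A$.
Theorem \ref{thm_module} (3) gives $\Fix(U)=Q_1$, so (\ref{eq_defect}) shows that
\begin{equation}\label{eq_nonzero}
m_x\neq0 \quad\text{for all } x\in B\setminus Q_1.
\end{equation}

\smallbreak
(d)
Let $Q_2/Q_1$ be a minimal normal subloop of $Q/Q_1$.
We find $x\in B\setminus Q_1$ such that $m_x$ fixes $Q_2$ pointwise.
For any $x\in B$, the subloop $\Fix(m_x)$ contains $Q_1$ and $x$.
By (a) and (\ref{eq_defect}), it also contains every proper subloop of $Q$
that contains $A$ and $x$.

If $Q_2\neq Q$, then any $x\in B\cap(Q_2\setminus Q_1)$ will do.
Otherwise $Q/Q_1$ is simple, hence a group.
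If it has prime order, then any $x\in B\setminus Q_1$ will do,
since $x$ and $Q_1$ generate $Q$.
If it is nonabelian, then it has even order (\cite{FT1963}),
and we take $x\in B$ such that $xQ_1$ is an involution.
Together with any involution of $Q/Q_1$, the element $xQ_1$ generates a dihedral group,
which is a proper subgroup.
So $\Fix(m_x)/Q_1$ contains all involutions, and these generate $Q/Q_1$.

\smallbreak
By (d) and (\ref{eq_nonzero}), the $H$-submodule $C=\bigcap_{w\in Q_2}V_w$ of $V$ is nonzero.
But $\Fix(C)\supseteq Q_2\supsetneq\Fix(V)$, contrary to Theorem \ref{thm_module} (3).
Hence $B$ is a subloop.
\end{proof}

When the quotient has prime power order, the complements can be counted.

\begin{proposition}\label{prop_count}
Let $A$ be minimal normal, and let $Q/A$ be a $p$-loop for a prime $p\neq r$.
Then either $A$ has exactly one complement,
or it has exactly $|A|$ complements and $|A|\equiv\pm1\pmod p$.
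\end{proposition}
\begin{proof}
If $V=0$, the complement is unique by Lemma \ref{lem_V_zero}.
Let $V\neq0$.
By Proposition \ref{prop_transversal} (2) and Theorem \ref{thm_complement},
the complements are the sets $v(B)$, $v\in V$.
If $v(B)=B$, then $v$ fixes a point in every coset of $A$, so $v=0$.
Thus there are $|V|$ complements.

The group $N$ acts on $M$ through a $p$-group by Theorem \ref{thm_tight} (1),
and $C_M(N)=0$.
Hence $|A|\,|V|=|M|\equiv1\pmod p$, and it suffices to show that $|V|=|A|$.
By Proposition \ref{prop_two_kinds} (1) we may assume that $\lambda=\rho$.

Let $Q_1=\Fix(V)$.
Since $V_{xw}=L_x\cdot V_w$, we have $V_x=V_y$ if and only if $xQ_1=yQ_1$.
For an $r'$-element $x$ and any $y$, Proposition \ref{prop_two_kinds} (2) gives
\[
V_{xy}=L_x\cdot V_y=R_x\cdot V_y=V_{yx}.
\]
So the nontrivial $p$-loop $Q/Q_1$ is commutative.

If $yQ_1=y^{-1}Q_1$, then $V_y$ is $J$-invariant.
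It meets the $(-1)$-eigenspace $\rho(A)$ trivially,
because a nontrivial translation has no fixed point.
Hence $V_y\subseteq V$ and $y\in Q_1$.
Thus $Q/Q_1$ has no element of order $2$, and $p$ is odd.

By Theorem \ref{thm_known} (4), there is $x\notin Q_1$ such that $H$ preserves the coset $xQ_1$.
Then $V_x$ is an $H$-submodule of $M$.
The submodule $V\cap V_x$ fixes $x\notin\Fix(V)$, so it is zero by Theorem \ref{thm_module} (3).
Therefore $\eps$ embeds the nonzero module $V_x$ in the simple module $A$,
and $|V|=|V_x|=|A|$.
\end{proof}

\section{Correspondence of $\pi$-subloops}

We can now reduce the study of $\pi$-subloops to the case of groups.

\begin{definition}
We say that $Q$ has the property $\mathrm D_\pi$ if it has a Hall $\pi$-subloop $B$
such that every $\pi$-subloop of $Q$ is conjugate to a subloop of $B$.
Equivalently, the maximal $\pi$-subloops of $Q$ are Hall subloops
and form one conjugacy class.
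\end{definition}

\begin{lemma}\label{lem_D_pi}
If $R$ is a solvable normal subloop and $Q/R$ is a $\pi$-loop,
then $Q$ has the property $\mathrm D_\pi$.
\end{lemma}
\begin{proof}
We use induction on $|R|$, the case $R=1$ being clear.
Let $A\subseteq R$ be a minimal normal subloop of $Q$.
It is an elementary abelian $r$-group for some prime $r$.
By induction $Q/A$ has the property $\mathrm D_\pi$.
Let $T/A$ be a Hall $\pi$-subloop of $Q/A$.
Then every $\pi$-subloop of $Q$ is conjugate to a subloop of $T$.
If $r\in\pi$, then $T$ is a Hall $\pi$-subloop of $Q$ and we are done.
If $r\notin\pi$, we apply Theorem \ref{thm_complement} to $T$.
\end{proof}

\begin{theorem}\label{thm_correspondence}
Let $Q$ be a finite automorphic loop, $R$ a solvable normal subloop,
and $\varphi: Q\to Q/R$ the projection.
Let $\pi$ be a set of primes.

(1)
The assignment $F\mapsto\varphi(F)$ induces a bijection
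from the conjugacy classes of maximal $\pi$-subloops of $Q$
to the conjugacy classes of maximal $\pi$-subloops of $Q/R$.

(2)
A maximal $\pi$-subloop $F$ satisfies $|F|=|R|_\pi\,|\varphi(F)|$.
In particular, $F$ is a Hall $\pi$-subloop if and only if $\varphi(F)$ is.
\end{theorem}
\begin{proof}
Let $\bar F$ be a maximal $\pi$-subloop of $Q/R$, and put $T=\varphi^{-1}(\bar F)$.
By Lemma \ref{lem_D_pi}, $T$ has the property $\mathrm D_\pi$.
A Hall $\pi$-subloop $F$ of $T$ has order $|R|_\pi|\bar F|$.
Since $|F\cap R|$ divides $|R|_\pi$, we have $\varphi(F)=\bar F$.
Any $\pi$-subloop containing $F$ also has image $\bar F$, so it lies in $T$ and equals $F$.
Thus $F$ is a maximal $\pi$-subloop of $Q$.

Conversely, let $F$ be a maximal $\pi$-subloop of $Q$,
and choose a maximal $\pi$-subloop $\bar F$ containing $\varphi(F)$.
Then $F$ is a maximal $\pi$-subloop of $T=\varphi^{-1}(\bar F)$,
hence a Hall $\pi$-subloop of $T$, and $\varphi(F)=\bar F$.
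This proves (2), and shows that the map in (1) is well defined and surjective.

If two maximal $\pi$-subloops have conjugate images,
we may conjugate one of them so that the images are equal.
They are then Hall $\pi$-subloops of the same $T$, and so are conjugate.
\end{proof}

In the following corollaries we take $R$ to be a maximal solvable normal subloop.
Then $Q/R$ is a group by Corollary \ref{cor_radical},
and $Q$ has the property $\mathrm D_\pi$ if and only if this group does.

\begin{corollary}\label{cor_sylow}
Let $Q$ be a finite automorphic loop and $p$ a prime.
Then $Q$ has a Sylow $p$-subloop, any two Sylow $p$-subloops are conjugate,
and every $p$-subloop is contained in a Sylow $p$-subloop.
\end{corollary}
\begin{proof}
Apply Sylow's theorem to $Q/R$.
\end{proof}

\begin{corollary}\label{cor_hall}
For a finite automorphic loop $Q$, the following conditions are equivalent.

(a) $Q$ is solvable.

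(b) $Q$ has the property $\mathrm D_\pi$ for every set $\pi$ of primes.

(c) $Q$ has a Hall $p'$-subloop for every prime $p$.
\end{corollary}
\begin{proof}
Lemma \ref{lem_D_pi} shows that (a) implies (b), and (b) clearly implies (c).
If (c) holds, then the group $Q/R$ has a Hall $p'$-subgroup for every $p$.
It is solvable by P.~Hall's criterion, and hence so is $Q$.
\end{proof}

\begin{corollary}\label{cor_sz}
Let $A$ be a normal subloop of a finite automorphic loop $Q$
such that $|A|$ and $|Q/A|$ are coprime.
Then $A$ has a complement, any two complements are conjugate,
and every subloop of order prime to $|A|$ is contained in a complement.
\end{corollary}
\begin{proof}
Let $\pi$ be the set of primes not dividing $|A|$.
The complements of $A$ are the Hall $\pi$-subloops of $Q$.
The group $Q/R$ has the normal Hall $\pi'$-subgroup $AR/R$,
so it has the property $\mathrm D_\pi$ by the Schur--Zassenhaus theorem and \cite{FT1963}.
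\end{proof}

It remains to count Sylow subloops.

\begin{theorem}\label{thm_number}
The number $n_p(Q)$ of Sylow $p$-subloops of a finite automorphic loop $Q$
divides $|Q|_{p'}$ and satisfies $n_p(Q)\equiv\pm1\pmod p$.
\end{theorem}
\begin{proof}
We use induction on $|Q|$.
The assertion holds for groups.
By Corollary \ref{cor_radical} we may therefore assume that $Q$ has a minimal normal subloop $A$
which is an elementary abelian $r$-group.

If $r=p$, then $A$ lies in every Sylow $p$-subloop by Corollary \ref{cor_sylow},
and $n_p(Q)=n_p(Q/A)$.

Let $r\neq p$.
Each Sylow $p$-subloop of $Q$ lies in the preimage $T$
of exactly one Sylow $p$-subloop of $Q/A$, and these preimages are conjugate.
Hence
\[
n_p(Q)=n_p(Q/A)\,n_p(T).
\]
The number $n_p(T)$ divides $|A|$ and is congruent to $\pm1$ modulo $p$.
This holds by induction if $T\neq Q$, and by Proposition \ref{prop_count} if $T=Q$.
The induction hypothesis for $Q/A$ completes the proof.
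\end{proof}

\begin{example}\label{ex_drapal}
The sign $-1$ occurs for every odd prime $p$.
The loops below are due to Dr\'apal (\cite{Drapal2008});
we include a direct verification.

Choose an odd prime $q\equiv-1\pmod p$ and a nonsquare $c\in\F_q$,
so that $\F_{q^2}=\F_q(\sqrt c)$.
The cyclic group $\F_{q^2}^\times/\F_q^\times$ has a subgroup of order $p$.
This subgroup does not contain the class of $\sqrt c$, which has order $2$.
So its elements are the classes of $1+x\sqrt c$,
where $x$ runs over a $p$-element subset $\Gamma$ of $\F_q$.
On $Q=\Gamma\times\F_q$, put
\[
(x, a)(y, b)=\left(\frac{x+y}{1+cxy},\ \frac{a+b}{1+cxy}\right).
\]

Identify $(y, b)$ with the $\F_q$-line through $(1+y\sqrt c,\, b)$ in $\F_{q^2}\oplus\F_q$.
The translation by $(x, a)$ is then induced by the invertible linear map
\[
(z, b)\mapsto\bigl((1+x\sqrt c)z,\ b+\tfrac a2(z+z^q)\bigr).
\]
Hence $Q$ is a commutative loop with identity $(0, 0)$.
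Every element of $\Mlt(Q)$ is induced by a map $(z, b)\mapsto(\mu z, b+\ell(z))$
with $\mu\in\F_{q^2}^\times$ and $\ell$ linear.
Such a map fixes the identity only if $\mu\in\F_q$ and $\ell(1)=0$.
It then acts on $Q$ as $(y, b)\mapsto(y, \alpha y+\beta b)$
for some $\alpha\in\F_q$ and $\beta\in\F_q^\times$, which is an automorphism.
So $Q$ is automorphic.

For each $\alpha\in\F_q$, the set $\{(x, \alpha x)\mid x\in\Gamma\}$ is a subloop of order $p$.
Every element outside the subgroup $\{0\}\times\F_q$ lies in exactly one of these.
Since a subloop of order $p$ is cyclic, there are no others.
Thus $n_p(Q)=q\equiv-1\pmod p$.
For $p=3$ and $q=5$, we get a loop of order $15$ with five Sylow $3$-subloops.
\end{example}

\end{document}
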